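\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}

\begin{document}
\title{A vernier accordion superlattice for separating atoms with an arbitrarily small tuning range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two accordion lattices can magnify an array of trapped atoms by an arbitrarily large factor, however small their tuning range.
The accordion superlattice of Wili, Esslinger and Viebahn needs a range of two, and we prove that no smaller range can magnify a large array whose atoms stay equally spaced.
We avoid this limit by handing the atoms over between lattices with $P$ and $P+1$ sites per supercell.
Each hand-over inserts one empty site per supercell at a chosen position, and a sequence of them ends in a uniform array.
With a range $R=1+1/n$, a magnification $M$ takes $O(n\log M)$ hand-overs, and the numerical aperture needed for beam steering vanishes as $n$ grows.
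We also determine the cost in confinement.
For even $n\ge6$ we find exactly the largest trap stiffness that any number of lattices in the given range can maintain, and we show that two lattices attain it.
For $R\to1$ it is asymptotic to $2.146\,(R-1)$ times the stiffness of the initial lattice.
Finally, we prove that the atoms remain in their motional ground states with a fidelity that tends to one in deep lattices.
\end{abstract}

\maketitle

\section{Introduction}
Optical lattices hold atoms a few hundred nanometres apart~\cite{gross}, whereas tweezer arrays and fast single-atom imaging work at spacings of several micrometres~\cite{kaufman,su}.
Accordion lattices connect these scales by changing the angle between two interfering beams~\cite{li,williams,alassam}.
They are now used to magnify quantum gases before imaging~\cite{su,cruickshank}.
A single accordion has to be tuned over the full magnification, which calls for wide optical access.

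Wili, Esslinger and Viebahn removed this requirement with their accordion superlattice~\cite{wili}.
Two lattices take turns in holding the atoms, and each is stretched by a factor of two before it passes them on.
To our knowledge, two is the smallest tuning range so far shown to give unlimited magnification.
Other routes need different resources, such as matter-wave lensing outside the lattice~\cite{asteria} or controlled tunnelling with site-resolved addressing~\cite{roth}.

Here we reduce the tuning range to any number larger than one.
The atoms remain in separate wells, and the only controls are the period, amplitude and phase of two lattices.
We then find the best possible trade-off between tuning range and trap stiffness.
All results are analytical, and their derivations are given in the appendices.

\section{Theoretical background}\label{sec:theory}
Two beams of wavelength $\lambda$ that cross at an angle $\theta$ form a lattice of period $\lambda/[2\sin(\theta/2)]$.
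When several such pairs are mutually detuned by much more than the trap frequencies, their potentials add.
Neglecting the beam envelopes, we have
\begin{equation}\label{eq:V}
\begin{gathered}
V(x,t)=-\sum_l A_l(t)\cos[k_l(t)x-\varphi_l(t)],\\
k_0/R\le k_l\le k_0,\qquad A_l\ge0,\qquad \sum_lA_l\le A .
\end{gathered}
\end{equation}
Here $a_0=2\pi/k_0$ is the shortest period, $R$ is the tuning range, and $U=2A$ is the lattice depth that the available power provides.

A \emph{protocol} is a continuous family of potentials~\eqref{eq:V} together with continuous paths $x_j(t)$ of their minima, one for each atom.
It has magnification $M$ if all neighbour distances start at $a_0$ and end at $Ma_0$.
Its \emph{stiffness} is the weakest curvature met by any atom,
\begin{equation}
\kappa=\inf_{j,t}\frac{V''(x_j(t),t)}{Ak_0^2}.
\end{equation}
The trap frequency therefore never falls below $\sqrt\kappa$ times that of the initial lattice at full power.
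The \emph{barrier} $B$ is the least energy needed to leave an occupied well at any time.
The scheme of Ref.~\cite{wili} has $\kappa=1/4$ at constant total power, because the lattice is stretched to $2a_0$.

There is a reason for the factor of two in that scheme.
Suppose that $R<2$, $M\ge2$, and that $N$ atoms stay equally spaced.
Their spacing passes through $d=3a_0R/(R+1)$.
At that moment
\begin{equation*}
\Big|\sum_{j}\cos(k_lx_j-\varphi_l)\Big|\le\frac1{|\sin(k_ld/2)|},
\end{equation*}
and $k_ld/2$ differs from $3\pi/2$ by at most $3\pi(R-1)/(2R+2)<\pi/2$.
Averaging $V''$ over the atoms gives
\begin{equation}\label{eq:nogo}
\kappa\le\frac{1}{N\cos[3\pi(R-1)/(2R+2)]}.
\end{equation}
The stiffness thus vanishes for large arrays, however many lattices are used.
A smaller tuning range requires non-uniform intermediate patterns.

We create these patterns by a vernier effect.
Its ingredients have precedents.
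Lin \emph{et al.} proposed to dope a Fermi gas by converting one lattice adiabatically into an incommensurate one~\cite{lin}.
Lattices with period ratio $n:(n+1)$ form the beat-note superlattices of Refs.~\cite{masi,petrucciani}.
Optical peristalsis moves colloids by passing them between displaced trap patterns~\cite{koss}.
The alternation of stretching and hand-over is taken from Ref.~\cite{wili}.
Our contribution is to place the empty sites so that a uniform array emerges, and to find the limits of such schemes.

\section{Method for achieving arbitrary separation with a small tuning range}\label{sec:method}
Let $R=1+1/n$ with an integer $n\ge1$.
The atoms occupy some sites $j\in\mathbb Z$ of a lattice of period $a_0$, and the array may be infinite.
We measure the gap between neighbouring atoms in sites.

Choose an integer $P\ge n$ and a real number $c$.
We call $c+\ell P$, $\ell\in\mathbb Z$, the \emph{slip points}, and require that none of them is an occupied site.
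A \emph{vernier step} consists of four operations.
\begin{enumerate}
\item Stretch the occupied lattice to the period $a_1=(1+1/P)a_0$. Choose the origin so that site $j$ lies at $(j-c)a_1$.
\item Set the second lattice, still dark, to the period $a_0$ with sites at $(i-c+\tfrac12)a_0$, $i\in\mathbb Z$. The two lattices are then in antiphase at the slip points.
\item Cross-fade, with amplitudes $(1-s)A$ and $sA$, from $s=0$ to $s=1$.
\item Exchange the roles of the lattices.
\end{enumerate}

The periods are mismatched, so the occupied wells generally have no exact partner in the second lattice.
Nevertheless, each of them moves continuously to the nearest site of that lattice, without splitting or disappearing (Appendix~\ref{app:hand}).
The step acts on the site labels as
\begin{equation}\label{eq:map}
j\longmapsto j+\Big\lfloor\frac{j-c}{P}\Big\rfloor ,
\end{equation}
so it inserts one empty site at each slip point.
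For an atom that starts $u$ sites from the nearest slip point, the curvature and barrier obey
\begin{align}
\frac{V''}{Ak_0^2}&\ge\Big(\frac P{P+1}\Big)^2\sin\frac{\pi u}{P},\label{eq:step}\\
\frac BU&\ge\sin\frac{2\pi u}{2P+1}\,\cos\frac{\pi}{4P+2}\label{eq:stepB}
\end{align}
throughout the step.

Now suppose that all gaps equal $g$.
If $g<n$, we group the atoms into supercells of $m=\lceil n/g\rceil$ atoms and perform $m$ vernier steps with
\begin{equation}\label{eq:seq}
P=mg,\ mg+1,\ \dots,\ m(g+1)-1 .
\end{equation}
In each step $P$ is the current period of the pattern, and we put the slip point at the centre of a gap that still equals $g$.
After the last step all gaps equal $g+1$.
For $n=2$, that is $R=3/2$, the first doubling looks as follows:
\begin{center}
\begin{tabular}{ll}
start & $\bullet\bullet\bullet\bullet\bullet\,\bullet$\\
after $P=2$ & $\bullet\bullet\circ\bullet\bullet\circ\bullet\bullet\circ$\\
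after $P=3$ & $\bullet\circ\bullet\circ\bullet\circ\bullet\circ\bullet\circ\bullet\,\circ$
\end{tabular}
\end{center}

If $g\ge n$, a commensurate hand-over suffices.
We stretch by $g'/g$, where $g'=\min(M,g+\lfloor g/n\rfloor)$.
Every atom then coincides with a site of a lattice of period $a_0$, to which we cross-fade.

Repeating these operations from $g=1$ gives our first result (Appendix~\ref{app:prot}).
\emph{For all integers $n\ge1$ and $M\ge2$, two lattices with tuning range $1+1/n$ magnify an array of any size by $M$ in $O(n\log M)$ hand-overs, with}
\begin{align}
\kappa&\ge\Big(1-\frac1{2n}\Big)^2\sin\frac{\pi}{4n-2},\label{eq:main}\\
\frac BU&\ge\sin\frac{\pi}{4n-1}\,\cos\frac{\pi}{8n-2}.\label{eq:mainB}
\end{align}
Neither bound depends on $M$ or on the number of atoms.
A final partial stretch reaches any real $M\ge n$.

The case $n=1$ is the scheme of Ref.~\cite{wili}.
For $n=2$ we obtain $\kappa\ge9/32>1/4$, so the tuning range drops to $3/2$ while the weakest well becomes stiffer.
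The price is a lower barrier and more hand-overs (Table~\ref{tab}).
Run backwards, the protocol compresses an array.
Mutually detuned lattices along orthogonal axes extend it to two and three dimensions.

\section{Optical requirements}
\subsection{Lowering the numerical aperture}
In the two-objective geometry of Ref.~\cite{wili}, each objective only has to cover the angles through which its own beam is steered.
The required numerical aperture is
\begin{equation}\label{eq:NA}
\mathrm{NA}=\sin\Big[\frac12\Big(\arcsin\frac{\lambda}{2a_0}-\arcsin\frac{\lambda}{2Ra_0}\Big)\Big].
\end{equation}
It tends to zero with $R-1$, linearly if $a_0>\lambda/2$.
As in Ref.~\cite{wili}, this counts the beam axes and not the divergence of the beams.
The mean crossing angle is still set by $a_0$.
Examples are listed in Appendix~\ref{app:NA}.

\subsection{Alignment of the two lattices}
Misplacing the second lattice by $\delta$ is the same as shifting the slip points by $P\delta/a_0$ sites.
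The final pattern is unchanged as long as no slip point reaches an atom.
For the protocol of Sec.~\ref{sec:method} this is guaranteed by
\begin{equation}
|\delta|<\frac{a_0}{4n-2},
\end{equation}
which is $a_0/6$ for $R=3/2$ and $a_0/2$ for $R=2$.
Equations~\eqref{eq:step} and~\eqref{eq:stepB}, with the shifted value of $u$, bound the confinement that remains.

\subsection{The optimal stiffness for a given tuning range}\label{sec:opt}
The bound~\eqref{eq:main} decreases as $\pi/(4n)$.
Acousto-optic deflectors can generate many lattices at once, so one might hope to avoid this loss with a more elaborate potential.
(Bounds on the stiffness of a single optical trap~\cite{zlabek} concern a different optimisation problem.)
We find that additional lattices do not help.

Consider the two atoms that lie half a site from a slip point in a step with $P=n$.
Their smallest curvature during the step is
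\begin{equation}\label{eq:kn}
\kappa_n=\min_{0\le x\le\Delta}
\frac{r\,(r\cos\alpha\sin\beta+\sin\alpha\cos\beta)}{\sin\beta+r\sin\alpha},
\end{equation}
where $r=n/(n+1)$, $\Delta=\pi(n-1)/n$, $\alpha=rx$ and $\beta=\Delta-x$.

Our second result is the following.
\emph{Let $R=1+1/n$ with $n\ge6$, and let $M\ge2$ be an integer.
No protocol for two or more atoms has a stiffness above $\kappa_n$, whatever the number of lattices.
If $n$ is even, a protocol with two lattices has stiffness exactly $\kappa_n$ for arrays of every size.}

The upper bound is derived in Appendix~\ref{app:upper}.
It only uses the fact that two neighbours must pass through one particular distance.
The optimal protocol is constructed in Appendix~\ref{app:opt} and is longer than that of Sec.~\ref{sec:method}.

The best stiffness $\kappa_{\rm opt}(R)$ cannot decrease with $R$, so the even values of $n$ fix its asymptotic behaviour:
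\begin{equation}\label{eq:limit}
\lim_{R\to1}\frac{\kappa_{\rm opt}(R)}{R-1}
=\min_{0<\alpha<\pi}\frac{\pi+\alpha-\sin\alpha\cos\alpha}{2\sin\alpha}\approx2.146 .
\end{equation}
To keep a given trap frequency, the optical power must therefore grow as $1/(R-1)$, and this is sufficient.
The simple protocol of Sec.~\ref{sec:method} is asymptotically within a factor of three of the optimum.

\section{Fidelity of the atomic separation}\label{sec:fid}
We now treat the motion quantum mechanically, for a finite array of non-interacting atoms of mass $m_a$.
Define
\begin{equation*}
\omega_0=k_0\sqrt{A/m_a},\qquad \epsilon=\frac{\hbar\omega_0}{A}=4\sqrt{E_r/U},
\end{equation*}
where $E_r=\hbar^2k_0^2/(8m_a)$ is the recoil energy.
Fix one of the protocols above, with smooth ramps whose derivatives all vanish at the ends of each operation.
Run it in a time $T/\omega_0$ with $T\ge1$.

Let $\psi_{\rm i}$ and $\psi_{\rm f}$ be the ground states of an atom's initial and final well, each isolated from its neighbours as in Appendix~\ref{app:fid}.
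We prove there that, for sufficiently small $\epsilon$, the solution $\psi$ of the full Schr\"odinger equation with $\psi(0)=\psi_{\rm i}$ satisfies
\begin{equation}\label{eq:fid}
\big\|\psi(T)-e^{i\vartheta}\psi_{\rm f}\big\|\le\frac{C}{\epsilon^2T}+CTe^{-\gamma/\epsilon}
\end{equation}
for some phase $\vartheta$.
The positive constants $C$ and $\gamma$ depend on the protocol and on the array, but not on $\epsilon$ or $T$.

The first term accounts for excitation within the well and the second for tunnelling out of it.
The choice $T=\epsilon^{-3}$ gives an infidelity $O(E_r/U)$, and $T=e^{\gamma/(2\epsilon)}$ makes it exponentially small in $\sqrt{U/E_r}$.
The atom thus arrives at the intended site and in its motional ground state.
We have not optimised the constants, so Eq.~\eqref{eq:fid} does not predict the fidelity at a particular depth.

\section{Conclusion and outlook}
A tuning range of two is needed to magnify a large array that stays uniform, but any range above one suffices once empty sites are inserted in stages.
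The method uses the same two lattices as the original accordion superlattice and requires an arbitrarily small steering aperture.
Its stiffness necessarily decreases in proportion to $R-1$, with the sharp coefficient~\eqref{eq:limit}.

Several questions remain.
We have determined the exact optimum only for even $n\ge6$.
Our upper bounds concern atoms held in minima of potentials of the form~\eqref{eq:V}, and do not cover transport by tunnelling or free flight.
We have also not minimised the duration, for which shortcuts to adiabaticity~\cite{yuce} may be useful.
The case $R=3/2$, which needs only two hand-overs for the first doubling, is the natural candidate for an experimental test.

\appendix

\section{Hand-over between mismatched lattices}\label{app:hand}
In all appendices we set $k_0=A=1$, so that $a_0=2\pi$ and $U=2$.
Let the first lattice have wavenumber $r\le1$ and a site at $x=0$.
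Let the second have a site at $\Delta$, with $|\Delta|<\pi$.
By reflection we may take $\Delta\ge0$.
The cross-fade is
\begin{equation*}
V_s(x)=-(1-s)\cos\alpha-s\cos\beta,\quad \alpha=rx,\quad\beta=\Delta-x .
\end{equation*}
If $\Delta=0$, the minimum stays at the origin with curvature at least $r^2$.

\emph{Curvature.}
For $0<x<\Delta$ both $\alpha$ and $\beta$ lie in $(0,\pi)$, and $V_s'=0$ is equivalent to
\begin{equation}\label{eq:eq}
\frac{s}{1-s}=\frac{r\sin\alpha}{\sin\beta}.
\end{equation}
The function $z\cot z$ decreases on $(0,\pi)$, so $r\cot\alpha\ge\cot x$.
The logarithmic derivative of the right-hand side of Eq.~\eqref{eq:eq} is therefore
\begin{equation}\label{eq:cot}
r\cot\alpha+\cot\beta\ge\frac{\sin\Delta}{\sin x\sin\beta}>0 .
\end{equation}
Hence the right-hand side increases from $0$ to $\infty$.
For each $s$, the potential has a unique minimum $x(s)$ on $[0,\Delta]$, which moves monotonically from $0$ to $\Delta$.

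Eliminating $s$ from $V_s''=(1-s)r^2\cos\alpha+s\cos\beta$ gives the curvature at this point,
\begin{equation}\label{eq:K}
K(x)=\frac{r\cot\alpha+\cot\beta}{(r\sin\alpha)^{-1}+(\sin\beta)^{-1}} .
\end{equation}
This is the fraction in Eq.~\eqref{eq:kn}.
Using Eq.~\eqref{eq:cot} and $\sin\alpha\ge r\sin x$, we find
\begin{equation}\label{eq:Klow}
K(x)\ge\frac{r^2\sin\Delta}{\sin x+\sin\beta}\ge r^2\cos\frac\Delta2 .
\end{equation}
The bound also holds at the end points, where $K=r^2$ and $K=1$.
By the implicit function theorem, $x(s)$ is smooth on $[0,1]$.

\emph{Barrier.}
At $x_*=\Delta/(1+r)$ we have $\alpha=\beta=\alpha_*\equiv r\Delta/(1+r)$.
With $\eta=\pi(1-r)/(1+r)$, substitution gives
\begin{equation*}
V_s(x_*)=-\cos\alpha_*,\qquad
V_s\Big(x_*\pm\frac{2\pi}{1+r}\Big)=\cos(\alpha_*\mp\eta).
\end{equation*}
All three values are independent of $s$.
The two outer points enclose $[0,\Delta]$, and $V_s(x(s))\le V_s(x_*)$.
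Since $\alpha_*+\eta<\pi$, the barrier is at least $\cos\alpha_*+\cos(\alpha_*+\eta)$, that is,
\begin{equation}\label{eq:Blow}
B/U\ge\cos(\alpha_*+\eta/2)\cos(\eta/2).
\end{equation}

\emph{The vernier step.}
Write $j-c=\ell P+u'$ with $\ell\in\mathbb Z$ and $0<u'<P$.
After the stretch, site $j$ lies at $[\ell(P+1)+u'+u'/P]a_0$.
Site $j+\ell$ of the second lattice lies at $[\ell(P+1)+u'+\frac12]a_0$.
Their offset $(\frac12-u'/P)a_0$ is smaller than $a_0/2$ in modulus, which proves Eq.~\eqref{eq:map}.

With $u=\min(u',P-u')$ we have
\begin{equation*}
r=\frac P{P+1},\qquad|\Delta|=\pi\Big(1-\frac{2u}P\Big),\qquad\eta=\frac\pi{2P+1},
\end{equation*}
and $\alpha_*+\eta/2=\pi/2-2\pi u/(2P+1)$.
Equations~\eqref{eq:Klow} and~\eqref{eq:Blow} then become Eqs.~\eqref{eq:step} and~\eqref{eq:stepB}.
During the stretch the curvature is at least $r^2$ and the barrier is $U$, so both bounds hold there too.

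\section{Bounds for the complete protocol}\label{app:prot}
Every stretch factor is at most $1+1/n$, so the lattices stay within their range.
In a commensurate hand-over $\Delta=0$ and $r\ge n/(n+1)$.
Appendix~\ref{app:hand} then gives a curvature of at least $[n/(n+1)]^2$ and $B/U\ge\cos^2[\pi/(4n+2)]$.
These values equal the bounds~\eqref{eq:main} and~\eqref{eq:mainB} for $n=1$ and exceed them for $n\ge2$.

The steps~\eqref{eq:seq} occur only for $n\ge2$.
They have $P\ge n$ and $u\ge g/2$ for every atom, so
\begin{equation}\label{eq:Pu}
\frac P{2u}\le m+\frac{m-1}g\le2n-1 .
\end{equation}
This also yields the alignment tolerance.
If $P\ge2n-1$, inserting Eq.~\eqref{eq:Pu} into Eqs.~\eqref{eq:step} and~\eqref{eq:stepB} gives Eqs.~\eqref{eq:main} and~\eqref{eq:mainB}.

If $P<2n-1$, we insert $u\ge1/2$ instead.
It remains to check that both resulting bounds decrease with $P$ for $P\ge2$.
The first has the logarithmic derivative
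\begin{equation*}
\frac1P\Big[\frac2{P+1}-\frac\pi{2P}\cot\frac\pi{2P}\Big]\le\frac1P\Big(\frac23-\frac\pi4\Big)<0 .
\end{equation*}
The second equals $\frac12(\sin3y+\sin y)$ with $y=\pi/(4P+2)$, which increases with $y$ in the relevant range.

The stages with $g<n$ use at most $\sum_{g<M}2n/g\le2n(1+\ln M)$ hand-overs.
Each later hand-over, except possibly the last, multiplies $g$ by at least $1+1/(2n)$.
The total is $O(n\log M)$.

\section{Upper bound on the stiffness}\label{app:upper}
Let $n\ge6$, and let $x$, $\alpha$ and $\beta$ belong to a minimiser in Eq.~\eqref{eq:kn}.
Put $h=\pi/r+x$, so that
\begin{equation*}
rh=\pi+\alpha,\qquad h=2\pi-\beta .
\end{equation*}
Since $a_0\le2h\le2a_0$, in any protocol there is a moment when two given neighbours are $2h$ apart.
Choose the origin so that they lie at $\pm h$.

For any real $\mu$, the potential~\eqref{eq:V} satisfies
\begin{multline}\label{eq:dual}
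\frac{V''(h)+V''(-h)}2+\mu\,\frac{V'(h)-V'(-h)}2\\
=\sum_lA_l\cos\varphi_l\,f(k_l),
\end{multline}
where $f(k)=k^2\cos kh+\mu k\sin kh$.
The forces on both atoms vanish, so $\kappa\le\max_{r\le k\le1}|f(k)|$.
We choose
\begin{equation*}
\mu=\frac{\cos\beta-r^2\cos\alpha}{\sin\beta+r\sin\alpha}.
\end{equation*}
Substitution gives $f(1)=\kappa_n$ and $f(r)=-\kappa_n$.
It therefore suffices to show that $f$ is monotonic on $[r,1]$.

With $z=kh$ and $\nu=\mu h$, write $h^2f=\Gamma(z)\cos\Theta(z)$, where
\begin{equation*}
\Gamma=z\sqrt{z^2+\nu^2},\qquad\Theta=z-\arctan(\nu/z).
\end{equation*}
For every $\nu$ we have
\begin{equation*}
0<\frac{\Gamma'}{\Gamma}\le\frac2z,\qquad|\Theta'-1|=\frac{|\nu|}{z^2+\nu^2}\le\frac1{2z}.
\end{equation*}
The variable $z$ covers an interval of length $z_1/n$ that starts at $z_1=rh\in[\pi,2\pi]$.
At a critical point of $f$ we would have
\begin{equation}\label{eq:crit}
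|\cot\Theta|=\frac{\Theta'\Gamma}{\Gamma'}\ge\frac{2z_1-1}4 .
\end{equation}

On the other hand, $f$ changes sign, so $\cos\Theta$ vanishes somewhere in the interval.
Across the interval, $\Theta$ differs from its value at that zero by at most $(z_1+\frac12)/n$.
Moreover,
\begin{equation*}
\frac{z_1+\frac12}{6}<\arctan\frac{2z_1-1}4\qquad(\pi\le z_1\le2\pi).
\end{equation*}
Indeed, the right-hand side is concave, and the inequality holds at $\pi$ ($0.61<0.92$) and at $2\pi$ ($1.14<1.23$).
Thus $|\cot\Theta|<(2z_1-1)/4$ throughout, which excludes Eq.~\eqref{eq:crit}.
Hence $f$ is monotonic and $\kappa\le\kappa_n$.

To obtain the limit~\eqref{eq:limit}, note that $\alpha+\beta=\pi-(\pi+\alpha)/n$ and
\begin{equation*}
K=\frac{r\,[\sin(\alpha+\beta)-(1-r)\cos\alpha\sin\beta]}{\sin\beta+r\sin\alpha}.
\end{equation*}
Uniformly on the allowed range $0\le\alpha\le\pi(n-1)/(n+1)$, it follows that
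\begin{equation*}
\frac1{nK}=\frac{2\sin\alpha}{\pi+\alpha-\sin\alpha\cos\alpha}+O(1/n).
\end{equation*}
So $n\kappa_n$ tends to the minimum in Eq.~\eqref{eq:limit}, which lies at $\alpha\approx1.166$.
For $1+1/(n+2)\le R\le1+1/n$ with even $n\ge6$, Appendix~\ref{app:opt} and the bound just proved give $\kappa_{n+2}\le\kappa_{\rm opt}(R)\le\kappa_n$.

\section{A protocol with optimal stiffness}\label{app:opt}
Let $n=2m\ge6$.
It is enough to treat the infinite array.

\emph{Admissible steps.}
Evaluating Eq.~\eqref{eq:K} at $x_*$ gives $K=r\cos\alpha_*$, and therefore
\begin{equation}\label{eq:safe}
\kappa_n\le\frac n{n+1}\sin\frac{3\pi}{4n+2}\le\Big(\frac n{n+1}\Big)^2\sin\frac\pi{n+1}.
\end{equation}
By $y-y^3/6\le\sin y\le y$, the second inequality follows from
\begin{equation*}
\frac{n(4n+2)}{3(n+1)^2}\Big[1-\frac{\pi^2}{6(n+1)^2}\Big]\ge1 .
\end{equation*}
The left-hand side increases with $n$ and exceeds $1.02$ at $n=6$.

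Call an atom \emph{safe} in a step with $P\ge n$ if $u\ge P/(n+1)$.
By Eqs.~\eqref{eq:step} and~\eqref{eq:safe}, its curvature stays at least $\kappa_n$.
Call a step \emph{full} if $P=n$ and $c$ is a half-integer.
In a full step, atoms with $u=1/2$ have minimal curvature $\kappa_n$, and all others have $u\ge3/2$ and are safe.
We use only full steps, steps in which every atom is safe, and their time reverses.

\emph{Two operations on periodic patterns.}
Let each period consist of a cluster, whose outer atoms are $\sigma$ sites apart, and a gap $G$ that we call the reservoir.

(i) A step with $P=\sigma+G$ and a slip point at the centre of the reservoir raises $G$ by one.
It lies within the tuning range, and all atoms are safe, if
\begin{equation}\label{eq:res}
\sigma+G\ge n,\qquad(n-1)G\ge2\sigma .
\end{equation}
These conditions persist as $G$ grows.
Using such steps and their reverses, we can move $G$ between any two values that satisfy them.

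(ii) To widen one gap of the cluster by a step with given $P$, first raise $G$ until $P$ divides $\sigma+G$ and Eq.~\eqref{eq:res} also holds for $\sigma+1$.
Then put a slip point in the chosen gap.
If the whole cluster is closer than $P$ to this point, all other slip points of the period fall in the reservoir.
The chosen gap grows by one and the rest of the cluster is unchanged.
If the cluster lies within $P-u$ of this point, the other slip points are at least $u$ away from it.

\emph{Halving the period.}
A full step on the initial array creates clusters of $n$ atoms with $\sigma=n-1$ and $G=2$, which satisfy Eq.~\eqref{eq:res}.
Widen the central gap of the cluster from $1$ to $m+1$ by full steps.
Operation (ii) applies, since each end of the cluster is at most $(m-\frac12)+(m-1)<n$ from the slip point.

Now $\sigma=3m-1$, and we set $G=m+1$ by operation (i).
This is allowed because $\sigma+G=2n$ and $(2m-1)(m+1)\ge6m-2$ for $m\ge3$.
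The pattern now repeats after $m$ atoms.
We regard it as having clusters of $m$ atoms with $\sigma=m-1$ and $G=m+1$, which again satisfy Eq.~\eqref{eq:res}.

\emph{Widening the clusters.}
Raise each of the $m-1$ inner gaps from $1$ to $2$ by a full step.
Operation (ii) applies because $\sigma\le2m-2<n$.

For $g=2,\dots,M-1$, raise the inner gaps from $g$ to $g+1$ with $P=mg\ge n$ and the slip point at the centre of the gap.
Work from the outside inwards, alternating between the two ends.
Suppose that $i$ gaps lie between the current gap and the end from which we are working.
All of them have been widened, and $i\le(m-2)/2$, so their total length is
\begin{equation*}
i(g+1)\le(m-1)g .
\end{equation*}
On the other side there are $m-2-i$ gaps, of which at most $i+1$ have been widened.
Their total length is at most
\begin{equation*}
(m-2-i)g+i+1\le(m-1)g .
\end{equation*}
The cluster therefore lies within $P-g/2$ of the slip point.
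Every atom has $u\ge g/2=P/n$ and is safe.

Finally $\sigma=(m-1)M$.
The value $G=M$ satisfies Eq.~\eqref{eq:res}, so operation (i) reaches it.
All gaps then equal $M$, and the curvature has never fallen below $\kappa_n$.

\section{Proof of the fidelity bound}\label{app:fid}
We combine an adiabatic approximation~\cite{kato} with an Agmon estimate~\cite{agmon}.
With time in units of $1/\omega_0$ and $\tau=t/T$, the Schr\"odinger equation is
\begin{equation*}
i\epsilon\,\partial_t\psi=H\psi,\qquad H=-\tfrac12\epsilon^2\partial_x^2+V(x,\tau).
\end{equation*}
Dots denote derivatives with respect to $\tau$, and $C$ denotes constants independent of $\epsilon$ and $T$.

\emph{Isolating the well.}
Let $q(\tau)$ be the atom's minimum, $y=x-q$ and $\rho=\kappa/4$.
Since $|V'''|\le1$, we have $V''\ge\kappa/2$ for $|y|\le2\rho$.
Take a smooth cutoff $0\le\zeta(y)\le1$ that equals one for $|y|\le\rho$ and zero for $|y|\ge2\rho$, and put
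\begin{equation*}
W=\zeta V+(1-\zeta)[V(q)+1].
\end{equation*}
Then $W$ and its derivatives are bounded, and
\begin{equation*}
W-V(q)\ge\min(\kappa y^2/4,\,1).
\end{equation*}
Let $H_W$ be the Hamiltonian with potential $W$, and let $\psi_0(\tau)$ be its positive normalised ground state, with energy $E(\tau)$.
We define $\psi_{\rm i}=\psi_0(0)$ and $\psi_{\rm f}=\psi_0(1)$.

We use the harmonic approximation theorem~\cite{simon}.
For a smooth potential with a unique non-degenerate global minimum, which stays above that minimum by a fixed amount at infinity, the $p$th eigenvalue is
\begin{equation*}
V(q)+\epsilon\sqrt{V''(q)}\,(p+\tfrac12)+o(\epsilon),\qquad p=0,1,\dots
\end{equation*}
The error is uniform over our compact smooth family.
Thus $E-V(q)\le C\epsilon$, and the inverse $S$ of $H_W-E$ on the complement of $\psi_0$ has norm at most $C/\epsilon$.
We extend $S$ by $S\psi_0=0$.

\emph{An approximate solution.}
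We have $\dot\psi_0=-S\dot W\psi_0$, and we set $\chi=S\dot\psi_0$.
With $\Pi$ the projector onto $\psi_0$,
\begin{equation*}
\dot S=-S(\dot W-\dot E)S-S\dot\Pi-\dot\Pi S .
\end{equation*}
It follows that $\|\dot\psi_0\|\le C\epsilon^{-1}$, $\|\chi\|\le C\epsilon^{-2}$ and $\|\dot\chi\|\le C\epsilon^{-3}$.
The function
\begin{equation*}
\phi=e^{i\vartheta(t)}\Big(\psi_0+\frac{i\epsilon}T\chi\Big),\qquad\vartheta(t)=-\frac1\epsilon\int_0^tE\,dt',
\end{equation*}
satisfies
\begin{equation}\label{eq:resid}
(i\epsilon\partial_t-H)\phi=-e^{i\vartheta}\frac{\epsilon^2}{T^2}\dot\chi-(V-W)\phi .
\end{equation}

\emph{The tails.}
Let $\Phi(y)$ vanish for $|y|\le\rho/2$, rise with slope $b=\rho\sqrt{\kappa/32}$ until $|y|=\rho$, and equal $b\rho/2$ beyond.
For small $\epsilon$ and $|y|\ge\rho/2$ we have $W-E-\Phi'^2/2\ge\kappa\rho^2/32$.
For a function $F$ in the domain of $H_W$, put $w=e^{\Phi/\epsilon}F$.
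Integration by parts gives
\begin{multline*}
\mathrm{Re}\,\langle w,e^{\Phi/\epsilon}(H_W-E)F\rangle\\
=\tfrac12\epsilon^2\|w'\|^2+\int\big(W-E-\tfrac12\Phi'^2\big)|w|^2dx .
\end{multline*}
Since $w=F$ for $|y|\le\rho/2$, we conclude that
\begin{equation*}
\|e^{\Phi/\epsilon}F\|\le C\|F\|+C\|e^{\Phi/\epsilon}(H_W-E)F\| .
\end{equation*}

Apply this in turn to $\psi_0$, $\dot\psi_0$ and $\chi$.
The operator $H_W-E$ maps them to $0$, $(\dot E-\dot W)\psi_0$ and $\dot\psi_0$, respectively.
Their weighted norms are therefore at most $C$, $C\epsilon^{-1}$ and $C\epsilon^{-2}$.
The difference $V-W$ is bounded and vanishes for $|y|\le\rho$, so
\begin{equation*}
\|(V-W)\phi\|\le C\epsilon^{-1}e^{-b\rho/(2\epsilon)} .
\end{equation*}

By unitarity, $\|\psi(T)-\phi(T)\|$ is at most $1/\epsilon$ times the time integral of the norm of Eq.~\eqref{eq:resid}.
Here we used $\phi(0)=\psi_{\rm i}$, which holds because the ramps are flat and $\chi$ vanishes at $\tau=0$ and $\tau=1$.
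For the same reason $\phi(T)=e^{i\vartheta}\psi_{\rm f}$.
This proves Eq.~\eqref{eq:fid} for any $\gamma<b\rho/2$.

\section{Exemplary requirements}\label{app:NA}
Table~\ref{tab} evaluates Eqs.~\eqref{eq:main}, \eqref{eq:mainB} and~\eqref{eq:NA} for the protocol of Sec.~\ref{sec:method}.

\begin{table}[h]
\caption{\label{tab}Requirements for several tuning ranges. The column $R=2$ is the scheme of Ref.~\cite{wili}. The hand-over count includes the final transfer to a lattice of period $a_0$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$R$ & $2$ & $3/2$ & $4/3$ & $5/4$ & $11/10$\\
\hline
NA, $a_0=0.5\lambda$ & 0.50 & 0.41 & 0.35 & 0.32 & 0.21\\
NA, $a_0=0.75\lambda$ & 0.19 & 0.13 & 0.10 & 0.083 & 0.039\\
NA, $a_0=\lambda$ & 0.135 & 0.092 & 0.070 & 0.056 & 0.026\\
$\kappa$ at least & 0.25 & 0.28 & 0.21 & 0.17 & 0.074\\
$B/U$ at least & 0.75 & 0.42 & 0.27 & 0.20 & 0.080\\
hand-overs, $M=8$ & 3 & 6 & 9 & 12 & 28\\
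\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
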